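\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\newcommand{\vk}{\mathbf{k}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vQ}{\mathbf{Q}}
\newcommand{\kF}{k_{\text{F}}}
\newcommand{\EF}{E_{\text{F}}}
\newcommand{\ii}{\text{i}}
\newcommand{\ee}{\text{e}}
\newcommand{\dd}{\text{d}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}
\title{Landau damping and the instability of a spin spiral in a repulsive Fermi gas
at any pitch and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spin spiral imprinted on a repulsive Fermi gas has been proposed as a probe of the Stoner
transition. In the existing theory its linear growth rate vanishes with the spin stiffness and does
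not depend on the sign of the stiffness. We analyze the time-dependent Hartree-Fock dynamics of the
spiral beyond the gradient expansion and show that neither property survives. The twist couples spin
waves to the Fermi surface, which damps modes of positive energy and amplifies those of negative
energy. The direction of fastest growth therefore turns through a right angle when the stiffness
changes sign. A further unstable branch appears at wave vectors of the order of the Fermi wave vector.
Its growth rate, which we find in closed form, remains quadratic in the spiral wave vector at the
point of vanishing stiffness. We then prove that at zero temperature the spiral is unstable at every
pitch and every coupling, both linearly and nonlinearly. At any nonzero temperature the same holds,
except possibly on one curve in the plane of pitch and coupling.
\end{abstract}

\maketitle

\section{Introduction}

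Ultracold fermions with tunable repulsion come close to realizing Stoner's model of itinerant
ferromagnetism~\cite{Jo09}. The obstacle is that the repulsive gas is metastable, and an unpolarized
sample forms pairs before it forms domains~\cite{Pekker11,Sanner12}. A slowly varying texture of a
fully polarized gas is much better protected, because neighboring atoms are nearly identical fermions
and rarely meet.

Conduit and Altman~\cite{Conduit10} proposed using such a texture, a planar spiral of wave vector
$\vQ$, to locate the transition. For $q,Q\ll\kF$ and zero temperature they obtained the collective
modes
\begin{align}
 \omega=\pm\chi q\sqrt{q^{2}-Q^{2}},\label{eq:CA}
\end{align}
where the stiffness $\chi$ passes through zero at a critical repulsion. They concluded that the linear
instability slows down critically at that point and is the same on both sides of it. To distinguish
the two sides, and to remove the slowing down, they invoked scattering off a seed mode of finite
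amplitude.

Related instabilities are known in spinor condensates~\cite{Cherng08,Lamacraft08} and in the
Heisenberg model~\cite{Rodriguez22}, neither of which has a Fermi surface. In polarized gases the
instability of a magnetization gradient goes back to Castaing~\cite{Castaing84}, and twisted textures
have been studied with kinetic and diffusion equations~\cite{Fuchs03,Enss15} and in
experiment~\cite{Trotzky15}. The magnon of the untwisted gas is well understood in the random phase
approximation (RPA)~\cite{Izuyama63,Sandri11}. Sodemann, Pesin, and MacDonald~\cite{Sodemann12} showed
that it can become unstable after a quench, through a resonance that requires a minority Fermi sea.
Closest in method to the present work, Bonetti and Metzner~\cite{Bonetti22} computed the RPA response
and Landau damping of equilibrium spirals in the Hubbard model. It is also known that a texture adds
to the damping of a metallic ferromagnet~\cite{Zhang09}, and that dissipation in general destabilizes
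modes of negative energy~\cite{Krechetnikov07}. To our knowledge the stability of the imprinted spiral
has not been determined with its coupling to the Fermi surface retained, or at arbitrary pitch.

In this paper we do so within time-dependent Hartree-Fock theory. Its linearization is the RPA, the
level at which Eq.~\eqref{eq:CA} was derived, and all our results are statements about this
collisionless theory. We first find the leading correction to Eq.~\eqref{eq:CA}. It is odd in $\chi$,
so the two sides of the critical point already differ at linear order. We next obtain a
short-wavelength branch that grows at a rate proportional to $Q^{2}$ even when $\chi=0$, with no
finite seed. We then drop the assumption of small $Q$ and prove that no choice of pitch and coupling
stabilizes the zero-temperature spiral. Finally we extend the growing modes to solutions of the
nonlinear equations and discuss what could be observed.

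\section{The stationary spiral}\label{sec:spiral}

We consider a three-dimensional gas with contact repulsion $g>0$ and set $\hbar=m=1$. The one-body
density matrix $\gamma$ obeys
\begin{align}
 \ii\partial_{t}\gamma=[-\tfrac12\nabla^{2}+V,\gamma],\qquad
 V=g(\operatorname{Tr}\rho-\rho),\label{eq:TDHF}
\end{align}
where $\rho(\mathbf r)=\gamma(\mathbf r,\mathbf r)$ is a $2\times2$ spin matrix. Before the twist one
spin state is occupied according to the Fermi function $f_{\vk}=f(k^{2}/2)$. The density is
$n=\int_{\vk}f_{\vk}$, with $\int_{\vk}=\int\dd^{3}k/(2\pi)^{3}$, and we define
$\kF=(6\pi^{2}n)^{1/3}$ and $\EF=\kF^{2}/2$. At $T=0$ the familiar RPA
stiffness~\cite{Izuyama63,Sandri11} is
\begin{align}
 \chi=\frac12-\frac{2\EF}{5gn},\label{eq:chi}
\end{align}
which vanishes at $gn=\frac45\EF$.

We pass to the frame that rotates with the spiral,
$\psi\mapsto\ee^{\ii\vQ\cdot\mathbf r\sigma_{x}/2}\psi$, in which the magnetization points along $z$.
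Up to a constant the mean-field Hamiltonian is
\begin{align}
 h_{\vk}=\tfrac12k^{2}+\tfrac12(\vQ\cdot\vk)\sigma_{x}-\tfrac12\Delta\sigma_{z}.
\end{align}
Its bands are $E^{\pm}_{\vk}=(k^{2}\pm W_{\vk})/2$, with
$W_{\vk}=[\Delta^{2}+(\vQ\cdot\vk)^{2}]^{1/2}$. The eigenvectors are
$|-\rangle=(\cos\frac\alpha2,-\sin\frac\alpha2)$ and $|+\rangle=(\sin\frac\alpha2,\cos\frac\alpha2)$,
where $\tan\alpha_{\vk}=\vQ\cdot\vk/\Delta$. Twisting the gas with a field gradient conserves $\vk$
in this frame. The stationary state that connects to the polarized gas therefore has occupation
$f_{\vk}$ in the lower band and an empty upper band. Self-consistency requires
\begin{align}
 g\int_{\vk}\frac{f_{\vk}}{W_{\vk}}=1.\label{eq:gap}
\end{align}
For $Q>0$ the left side falls monotonically from infinity to zero as $\Delta$ increases, so there is
exactly one such spiral for each $g$, $Q$, and $T$. For small $Q$ we have $\Delta=gn+O(Q^{2})$.

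To find its modes we perturb the potential by
$\delta V=-\frac12\sum_{a}\phi_{a}\sigma_{a}\ee^{\ii(\vq\cdot\mathbf r-\omega t)}$ with
$a\in\{0,x,y,z\}$. The four fields describe the density, the canting out of the spiral plane, the
in-plane phase, and the amplitude. A transition from state 1 to state 2 acquires the amplitude
$\delta\gamma_{21}=-\delta V_{21}(f_{1}-f_{2})/(E_{2}-E_{1}-\omega)$. Inserting this into
Eq.~\eqref{eq:TDHF} gives $\mathsf K\phi=0$, where (compare Ref.~\cite{Bonetti22})
\begin{align}
 \mathsf K&=\operatorname{diag}(-1,1,1,1)-g\Pi,\nonumber\\
 \Pi_{ab}&=\pi_{ab}(\vq,\omega)+\pi_{ba}(-\vq,-\omega),\label{eq:K}\\
 \pi_{ab}&=\int_{\vk}\frac{f_{\vk}}{2}\bigg[\frac{u_{a}^{*}u_{b}}{E^{-}_{\vk+\vq}-E^{-}_{\vk}-\omega}
 +\frac{v_{a}^{*}v_{b}}{E^{+}_{\vk+\vq}-E^{-}_{\vk}-\omega}\bigg].\nonumber
\end{align}
The intraband and interband matrix elements of $\sigma_{a}$ are
\begin{align}
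 u&=(\cos\beta,\,-\sin\bar\alpha,\,-\ii\sin\beta,\,\cos\bar\alpha),\nonumber\\
 v&=(\sin\beta,\,\cos\bar\alpha,\,\ii\cos\beta,\,\sin\bar\alpha),
\end{align}
with $\bar\alpha=(\alpha_{\vk+\vq}+\alpha_{\vk})/2$ and $\beta=(\alpha_{\vk+\vq}-\alpha_{\vk})/2$. A
growing mode is a zero of $\det\mathsf K$ with $\Gamma=\im\omega>0$. Elsewhere $\mathsf K$ is defined
by continuation from the upper half plane.

The problem simplifies when $\vq\perp\vQ$. Then $\beta=0$, and every term that couples $(x,y)$ to
$(0,z)$ is odd in $\vQ\cdot\vk$ and integrates to zero. The determinant of the $(x,y)$ block is
\begin{align}
 D&=AB-C^{2},\nonumber\\
 A&=1-\frac g2\int_{\vk}f_{\vk}\cos^{2}\alpha\Big(\frac1{d_{+}}+\frac1{d_{-}}\Big)-L,\nonumber\\
 B&=1-\frac g2\int_{\vk}f_{\vk}\Big(\frac1{d_{+}}+\frac1{d_{-}}\Big),\label{eq:ABC}\\
 C&=\frac g2\int_{\vk}f_{\vk}\cos\alpha\Big(\frac1{d_{+}}-\frac1{d_{-}}\Big).\nonumber
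\end{align}
Here $d_{\pm}=W_{\vk}+\vk\cdot\vq+q^{2}/2\mp\omega$, and $L=\frac12\cL[\sin^{2}\alpha]$ is a weighted
Lindhard function, with
\begin{align}
 \cL[X]=g\int_{\vk}\frac{(f_{\vk}-f_{\vk+\vq})X_{\vk}}{\vk\cdot\vq+q^{2}/2-\omega}.
\end{align}
No expansion has been made so far. The dependence of $L$ on frequency is what Eq.~\eqref{eq:CA} leaves
out.

\section{Landau damping of the spin waves}\label{sec:long}

We begin with the regime of Eq.~\eqref{eq:CA}. We set $T=0$ and let $Q\to0$ at fixed $q/Q$ and
$\omega/Q^{2}$, allowing any angle $\vartheta$ between $\vq$ and $\vQ$.

The interband denominators stay close to $\Delta$, so these terms have a Taylor expansion. The
substitution $\vk\to-\vk$ shows that they are unchanged by $(\vQ,\vq)\to(-\vQ,-\vq)$, and hence
contain only even powers of $Q$. Replacing $\cos\bar\alpha$, $\cos\beta$, and $W_{\vk+\vq}$ by
$\cos\alpha_{\vk}$, $1$, and $W_{\vk}$ alters the integrands at order $Q^{3}$, and thus the integrals
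at order $Q^{4}$. We may therefore use the interband parts of Eq.~\eqref{eq:ABC} for every
$\vartheta$. With Eq.~\eqref{eq:gap} and the Fermi sea average
$\langle(\vk\cdot\vq)^{2}\rangle=q^{2}\kF^{2}/5$ they become
\begin{align}
 A_{\text{inter}}=\frac{\chi q^{2}}{\Delta}+\frac{Q^{2}\kF^{2}}{5\Delta^{2}},\quad
 B=\frac{\chi q^{2}}{\Delta},\quad C=\frac\omega\Delta,\label{eq:inter}
\end{align}
with errors $O(Q^{4})$. The interband couplings of $(x,y)$ to $(0,z)$ are $O(Q^{2})$.

In the intraband terms we write $f_{\vk-\vq/2}-f_{\vk+\vq/2}$ as the integral of
$-\vq\cdot\nabla f$ along the segment joining the two momenta. This gives
\begin{align}
 \Pi^{\text{intra}}_{ab}=\frac{\kF}{4\pi^{2}}\int_{-1/2}^{1/2}\!\!\dd\tau
 \bigg\langle\frac{p_{1}u_{a}^{*}u_{b}}{p_{1}-\tau q-\omega/q+O(Q^{2})}\bigg\rangle.
\end{align}
The average is over the sphere $|\mathbf p|=\kF$, $p_{1}$ is the component along $\vq$, and the
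transition is centered on $\mathbf p-\tau\vq$. The pole lies near $p_{1}=0$, far from the end points
$\pm\kF$. We can therefore displace the $p_{1}$ contour below it and again expand in $Q$. For the
$xx$ element, $|u_{x}|^{2}=[\vQ\cdot(\mathbf p-\tau\vq)]^{2}/\Delta^{2}+O(Q^{4})$. Terms linear in
$\tau$ integrate to zero, and the principal value term linear in $\omega$ vanishes by parity. Since
$\langle(\vQ\cdot\mathbf p)^{2}\delta(p_{1})\rangle=\frac14Q^{2}\kF\sin^{2}\vartheta$, what remains is
\begin{align}
 g\Pi^{\text{intra}}_{xx}=\frac{Q^{2}}{2\Delta}
 \Big[1+\frac{3\pi\ii}{4}\frac{\omega\sin^{2}\vartheta}{q\kF}\Big]+O(Q^{4}).\label{eq:intra}
\end{align}
The leading term of $u_{x}$ is $O(Q)$ and odd in $\mathbf p$, while $u_{y}=O(Q^{2})$. It follows that
the intraband $xy$ and $yy$ elements are $O(Q^{4})$, and that the couplings to $(0,z)$ are
$O(Q^{2})$. The $(0,z)$ block itself tends to a matrix with rows $(-1-\ell,-\ell)$ and
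$(-\ell,1-\ell)$, where $\ell=g\kF/4\pi^{2}$. Its determinant is $-1$, so eliminating it changes the
$(x,y)$ block only at order $Q^{4}$.

Combining Eqs.~\eqref{eq:inter} and \eqref{eq:intra}, the mode condition becomes
\begin{align}
 \omega^{2}+\frac{3\pi\ii}{8}\frac{\chi qQ^{2}\sin^{2}\vartheta}{\kF}\,\omega
 -\chi^{2}q^{2}(q^{2}-Q^{2})=O(Q^{6}).
\end{align}
For $\chi\neq0$ and $q\neq Q$ the roots are simple, and
\begin{align}
 \omega=\pm\chi q\sqrt{q^{2}-Q^{2}}
 -\frac{3\pi\ii}{16}\frac{\chi qQ^{2}}{\kF}\sin^{2}\vartheta+O(Q^{4}).\label{eq:long}
\end{align}
The first term reproduces Eq.~\eqref{eq:CA}. The second is odd in $\chi$ and separates the two sides
of the critical point. For $q>Q$ and $\sin\vartheta\neq0$, the modes that were neutral now decay if
$\chi>0$ and grow if $\chi<0$. For $q<Q$ the peak growth rate in the direction $\vartheta$ is
\begin{align}
 \Gamma=\frac{|\chi|Q^{2}}{2}\Big[1-\operatorname{sgn}(\chi)\frac{3\pi}{8\sqrt2}\frac{Q}{\kF}
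 \sin^{2}\vartheta\Big]+O(Q^{4}).\label{eq:peak}
\end{align}
To this order the fastest mode of the band has $\vq\parallel\vQ$ for $\chi>0$ and $\vq\perp\vQ$ for
$\chi<0$.

The new term has a simple origin. An atom whose spin follows a spiral canted by a small angle feels a
Berry vector potential along $\vQ$, proportional to that angle. The part transverse to $\vq$ drives a
current, which loses energy to particle-hole pairs. When $\chi<0$ the spin waves carry negative
energy, and this loss increases their amplitude.

\section{Short-wavelength instability}\label{sec:short}

Equation~\eqref{eq:long} still vanishes at $\chi=0$. However, the stiffness fixes the sign of the
magnon energy only at long wavelengths. We now keep $\vq$ fixed as $Q\to0$, still at $T=0$, and write
$\Delta$ for $gn$ throughout this section.

We first need the magnon of the untwisted gas~\cite{Izuyama63,Sandri11}. With
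$z=\Delta+q^{2}/2-\omega$ we define
\begin{align}
 \cP[X]=g\int_{\vk}\frac{f_{\vk}X_{\vk}}{z+\vk\cdot\vq}.
\end{align}
The magnon frequency $\omega_{q}$ solves $\cP[1]=1$. Below the Stoner continuum $x=q\kF/z$ lies in
$(0,1)$, and $\cP[1]=\Delta F(x)/z$ with
\begin{align}
 F=\frac{3}{2x^{2}}\Big[1-\frac{1-x^{2}}{x}\artanh x\Big]
 =\sum_{j\ge0}\frac{3x^{2j}}{(2j+1)(2j+3)}.
\end{align}
This function rises from $1$ to $3/2$ and satisfies $(1-x^{2})(xF)'=3-2F$. Setting $z=\Delta F$ gives
the whole branch in parametric form:
\begin{align}
 q&=\frac{\Delta xF}{\kF},&
 \omega_{q}&=\frac{q^{2}}{2}\Big[1-\frac{\EF}{\Delta}G\Big],\nonumber\\
 G&=\frac{4(F-1)}{x^{2}F^{2}},&
 Z_{q}&=\frac{(1-x^{2})F^{2}}{3-2F}.\label{eq:magnon}
\end{align}
Here $Z_{q}=(\Delta\,\partial_{\omega}\cP[1])^{-1}$ is the spectral weight. There is no other real
solution, because $\cP[1]$ is increasing below the continuum, complex inside it, and negative above
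it.

The function $G$ runs from $G(0)=4/5$ to $G(1)=8/9$, and it does so monotonically. Indeed, the
differential equation for $F$ gives
\begin{align}
 x(1-x^{2})FG'=Y\equiv4-(6-F)G.
\end{align}
Since $G=\frac45(1+x^{2}/35+\dots)$, $Y$ is positive at small $x$. At a first zero of $Y$ we would
have $G'=0$ and hence $Y'=F'G>0$, which is impossible. Consequently all magnons have negative energy
for $\Delta\le\frac45\EF$, those of shortest wavelength do for $\frac45\EF<\Delta<\frac89\EF$, and
none do for $\Delta\ge\frac89\EF$.

We now switch on the twist. We consider magnons with
\begin{align}
 0<|\omega_{q}|<q\kF-q^{2}/2,\label{eq:window}
\end{align}
which lie inside the particle-hole continuum of the majority atoms. Every magnon of negative energy
qualifies, because $-\omega_{q}+q^{2}/2=q\kF(F-1)/xF$ and $F-1\le x^{2}/2$. We omit the isolated wave
vectors at which $\Delta+q^{2}/2+\omega_{q}=q\kF$. Each denominator in Eq.~\eqref{eq:K} then either
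has no zero in the Fermi sea or vanishes on a surface that cuts the Fermi sphere transversally. Using
the denominator as an integration variable and displacing its contour shows that $\mathsf K$ is
analytic in $(Q,\omega)$ near $(0,\omega_{q})$.

It is convenient to work with the matrix elements of $\delta V$, which obey
$V_{\up\up}=g\delta\rho_{\dn\dn}$, $V_{\dn\dn}=g\delta\rho_{\up\up}$,
$V_{\dn\up}=-g\delta\rho_{\dn\up}$, and $V_{\up\dn}=-g\delta\rho_{\up\dn}$. At $Q=0$ the first two
equations read $V_{\up\up}=0$ and $V_{\dn\dn}=-\cL[1]V_{\up\up}$. The last is the magnon equation at
frequency $-\omega$, and is nonsingular because $\omega_{q}\neq0$. We can thus set $V_{\dn\up}=1$ and
solve uniquely for the other three elements. Reversing $\vQ$ amounts to conjugation by $\sigma_{z}$,
so the diagonal elements are odd in $Q$ and $V_{\up\dn}=O(Q^{2})$.

Let $\alpha=\vQ\cdot\vk/\Delta$ and $\alpha'=\vQ\cdot(\vk+\vq)/\Delta$. The intraband matrix element of
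$\delta V$ is $V_{\up\up}-\alpha'/2+O(Q^{3})$. The interband element is
$1+\alpha'V_{\up\up}/2-\alpha V_{\dn\dn}/2$, up to a real overlap correction of order $Q^{2}$. The
antiresonant element is $O(Q^{2})$ and does not contribute at the order that we need. The
self-consistency conditions become
\begin{align}
 V_{\up\up}&=\tfrac12\cP[\alpha]+O(Q^{3}),\nonumber\\
 V_{\dn\dn}&=-\cL[V_{\up\up}-\tfrac12\alpha']-\tfrac12\cP[\alpha']+O(Q^{3}),\nonumber\\
 1&=\cP[1+\tfrac12\alpha'V_{\up\up}-\tfrac12\alpha V_{\dn\dn}]\nonumber\\
 &\quad-\tfrac12\cL[\alpha'(V_{\up\up}-\tfrac12\alpha')]+Q^{2}r+O(Q^{4}).
\end{align}
The term $r$ collects the corrections to the interband overlaps and denominator. Like $\cP$, it is
real for real $\omega$ near $\omega_{q}$. Eliminating the diagonal elements leaves
\begin{align}
 1=\cP[1]+\tfrac14\cL\big[(\alpha'-\cP[\alpha])^{2}\big]+Q^{2}\tilde r+O(Q^{4}),
\end{align}
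where $\tilde r$ is again real. By the implicit function theorem there is one root near $\omega_{q}$,
and
\begin{align}
 \im\omega=-\tfrac14Z_{q}\Delta\,\im\cL\big[(\alpha'-\cP[\alpha])^{2}\big]+O(Q^{4}).
\end{align}

At the magnon pole $\cP[\vk\cdot\vq]=\Delta-z=\omega_{q}-q^{2}/2$. This is precisely the value of
$\vk\cdot\vq$ selected by the imaginary part of $\cL$. The vertex therefore reduces to
$\vQ\cdot(\vk_{\text t}+\vq)/\Delta$, where $\vk_{\text t}$ is the part of $\vk$ transverse to $\vq$.
The factor $f_{\vk}-f_{\vk+\vq}$ confines $\vk_{\text t}$ to the annulus between the squared radii
$\kF^{2}-(\omega_{q}/q\mp q/2)^{2}$. Its signed area is $2\pi\omega_{q}$, and on it the mean of
$k_{\text t}^{2}$ is $\kF^{2}-\omega_{q}^{2}/q^{2}-q^{2}/4$. With $g=6\pi^{2}\Delta/\kF^{3}$ we arrive
at
\begin{widetext}
\begin{align}
 \im\omega=-\frac{3\pi}{16}\,Z_{q}\,\frac{\omega_{q}Q^{2}}{q\kF}
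 \left[\Big(1-\frac{\omega_{q}^{2}}{q^{2}\kF^{2}}-\frac{q^{2}}{4\kF^{2}}\Big)\sin^{2}\vartheta
 +\frac{2q^{2}}{\kF^{2}}\cos^{2}\vartheta\right]+O(Q^{4}).\label{eq:short}
\end{align}
\end{widetext}
As a check, for $q\ll\kF$ we have $Z_{q}\to1$ and $\omega_{q}\to\chi q^{2}$, and we recover the
damping term of Eq.~\eqref{eq:long}, which was derived independently. The bracket is positive by
Eq.~\eqref{eq:window}. The magnons of negative energy therefore grow, and this unstable branch exists
precisely when
\begin{align}
 gn<\tfrac89\EF.\label{eq:threshold}
\end{align}

This range contains the point $\chi=0$ in its interior. There the choice $x=0.98$ in
Eq.~\eqref{eq:magnon} gives $q\approx0.555\kF$, $\omega_{q}\approx-0.025\EF$, and $Z_{q}\approx0.478$,
so that $\Gamma\approx5.8\times10^{-3}Q^{2}$ for $\vq\perp\vQ$. The errors in Eqs.~\eqref{eq:long} and
\eqref{eq:short} are locally uniform in the coupling. We can use the first where $\chi\neq0$ and the
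second near $\chi=0$. Hence for any compact interval of positive couplings there are constants
$c,Q_{0}>0$ such that the largest growth rate obeys
\begin{align}
 \Gamma_{\max}\ge cQ^{2}\qquad\text{for all }Q<Q_{0}.\label{eq:floor}
\end{align}
The instability may be weak near $\chi=0$, but its time scale does not diverge there, and remains at
most of order $Q^{-2}$.

\section{Spirals of arbitrary pitch}\label{sec:pitch}

A tight twist might be expected to stabilize the spiral, particularly where $\chi<0$ favors a twisted
state. We now show that it does not. We keep $Q$ arbitrary and study the exact determinant
\eqref{eq:ABC} at small $\vq\perp\vQ$.

We denote the components of $\vk$ along $\vq$ and $\vQ$ by $k_{1}$ and $k_{\parallel}$. As $q\to0$ at
fixed $s=\omega/q$, Eq.~\eqref{eq:gap} gives
\begin{align}
 A&\to1-\Delta^{2}I-L_{0}(s),\nonumber\\
 B/q^{2}&\to R-Is^{2},\qquad C/q\to\Delta Is,\label{eq:limit}
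\end{align}
where $I=g\int_{\vk}f/W^{3}$ and
\begin{align}
 L_{0}=-\frac g2\int_{\vk}f'\sin^{2}\alpha\,\frac{k_{1}}{k_{1}-s}.
\end{align}
Note that $1-\Delta^{2}I=g\int_{\vk}f\sin^{2}\alpha/W$ is positive. The static limits are
$B\to Rq^{2}$ and $A\to-SQ^{2}$, with
\begin{align}
 R&=g\int_{\vk}f\Big[\frac1{2W^{2}}-\frac{k_{1}^{2}}{W^{3}}\Big],\nonumber\\
 S&=g\int_{\vk}k_{\parallel}^{2}\Big[\frac{-f'}{2W^{2}}-\frac f{W^{3}}\Big].
\end{align}
At $T=0$ both reduce to $\chi/\Delta$ when $Q\to0$, but at finite pitch they vanish at different
couplings. In a window with $R>0>S$ both restoring forces would be positive. Our first task is to rule
this out.

At $T=0$ each plane of fixed $k_{\parallel}$ holds a two-dimensional Fermi sea of Fermi energy
$\mu=(\kF^{2}-k_{\parallel}^{2})/2$. Integrating over these planes gives
\begin{align}
 R&=\frac g{4\pi^{2}}\int_{0}^{\kF}\!\dd k_{\parallel}\,\frac{\mu(W-\mu)}{W^{3}},\nonumber\\
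 S&=\frac g{4\pi^{2}}\int_{0}^{\kF}\!\dd k_{\parallel}\,\frac{k_{\parallel}^{2}(W-2\mu)}{W^{3}}.
\end{align}
We put $b=Q\kF/\Delta$ and $y=Qk_{\parallel}/\Delta$, and integrate the $\mu^{2}$ term by parts. Then
\begin{align}
 R&=\frac{g\Delta}{4\pi^{2}Q^{3}}\Big(J_{1}-\frac{2\Delta}{Q^{2}}J_{3}\Big),\nonumber\\
 S&=\frac{g\Delta}{4\pi^{2}Q^{3}}\Big(J_{4}-\frac{2\Delta}{Q^{2}}J_{2}\Big),\label{eq:RS}
\end{align}
where, with $w=\sqrt{1+b^{2}}$,
\begin{widetext}
\begin{align}
 J_{1}&=\int_{0}^{b}\!\frac{(b^{2}-y^{2})\,\dd y}{2(1+y^{2})}=\frac{w^{2}\arctan b-b}{2},&
 J_{2}&=\int_{0}^{b}\!\frac{(b^{2}-y^{2})y^{2}\,\dd y}{2(1+y^{2})^{3/2}}
 =\frac{(2b^{2}+3)\arsinh b-3bw}{4},\nonumber\\
 J_{4}&=\int_{0}^{b}\!\frac{y^{2}\,\dd y}{1+y^{2}}=b-\arctan b,&
 J_{3}&=\int_{0}^{b}\!\frac{(b^{2}-y^{2})y^{2}\,\dd y}{2(1+y^{2})^{1/2}}
 =\frac{(2b^{2}+3)bw-(4b^{2}+3)\arsinh b}{16}.
\end{align}
\end{widetext}
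We claim that for all $b>0$
\begin{align}
 \frac{J_{1}}{J_{4}}<\lambda<\frac{J_{3}}{J_{2}},\qquad
 \lambda=\sqrt{1+\tfrac45b^{2}}.\label{eq:ineq}
\end{align}
In checking this we use $w^{2}=(5\lambda^{2}-1)/4$ and $b\lambda'=\lambda-1/\lambda$.

Because $2J_{1}=b^{3}-w^{2}J_{4}$, the first inequality is equivalent to $J_{4}>b^{3}/M$ with
$M=w^{2}+2\lambda$. Both sides vanish at $b=0$, and
\begin{align}
 \frac{\dd}{\dd b}\Big(J_{4}-\frac{b^{3}}M\Big)
 =\frac{b^{2}(\lambda-1)^{2}(3\lambda+1)}{2\lambda w^{2}M^{2}}>0.
\end{align}
For the second, the closed forms give $bJ_{3}'=J_{2}+4J_{3}$ and
$bw^{2}J_{2}'=(2b^{2}+1)J_{2}+4J_{3}$. The ratio $\zeta=J_{3}/J_{2}$ therefore obeys
\begin{align}
 bw^{2}\zeta'=w^{2}(1+2\zeta)+\zeta-4\zeta^{2}.
\end{align}
At small $b$ we have $\zeta=1+\frac37b^{2}+\dots$, which exceeds $\lambda=1+\frac25b^{2}+\dots$. At any
point where $\zeta=\lambda$,
\begin{align}
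 4\lambda bw^{2}(\zeta-\lambda)'=(\lambda-1)\big[\lambda(5\lambda^{2}-6\lambda+2)+1\big],
\end{align}
and this is positive because the quadratic has no real roots. Thus $\zeta-\lambda$ has no first zero,
which proves Eq.~\eqref{eq:ineq}.

At $T>0$ the Fermi function is a superposition of sharp Fermi seas with the positive weight $-f'$.
Equation~\eqref{eq:RS} then holds with each $J_{i}$ replaced by its average $\overline{J_{i}}$ over
$b$. The ratio $J_{2}'/J_{4}'=w(\artanh t-t)/t$, with $t=b/w$, increases with $b$, and hence so does
$J_{2}/J_{4}$. Since $\lambda$ increases too, Chebyshev's inequality for similarly ordered functions
supplies the middle step in
\begin{align}
 \overline{J_{1}}/\overline{J_{4}}<\overline{\lambda J_{4}}/\overline{J_{4}}
 \le\overline{\lambda J_{2}}/\overline{J_{2}}<\overline{J_{3}}/\overline{J_{2}}.
\end{align}
Comparing with Eq.~\eqref{eq:RS}, we conclude that at every pitch and temperature
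\begin{align}
 R\ge0\quad\Longrightarrow\quad S>0.\label{eq:implies}
\end{align}

A negative restoring force does not by itself imply growth in a precessing system. We must still
locate a zero of $D$, which we do by a winding argument of the Penrose type~\cite{Penrose60}, starting
with $T=0$. By Eq.~\eqref{eq:limit}, $D/q^{2}$ tends to $-Is^{2}+O(1)$ at large $|s|$. We fix a large
$U$ and then take $q$ small. On the upper semicircle $|\omega|=Uq$ the ratio $D/(-I\omega^{2})$ is then
close to one. Inside it the denominators $d_{\pm}$ do not vanish. Also $D$ is real on the imaginary
axis, with $D(\ii Uq)>0$.

If $R>0$, then $S>0$ and $D(0)\simeq-RSQ^{2}q^{2}$ is negative. There is therefore a zero on the
positive imaginary axis.

If $R\le0$, then $B(0)<0$ for small $q$. For $R<0$ this is immediate. For $R=0$ we need the
coefficient of $q^{4}$ in $B(0)$. The planar averages $\langle k_{1}^{2}\rangle=\mu/2$ and
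$\langle k_{1}^{4}\rangle=\mu^{2}/2$ give
\begin{align}
 B_{4}&=-g\int_{\vk}f\Big[\frac1{4W^{3}}-\frac{3k_{1}^{2}}{2W^{4}}+\frac{k_{1}^{4}}{W^{5}}\Big]
 \nonumber\\
 &=-\frac g{8\pi^{2}}\int_{0}^{\kF}\!\dd k_{\parallel}\,\frac\mu{W^{2}}
 \Big[\frac{2\eta^{2}}W+\eta\Big(\frac1{W_{*}}-\frac1W\Big)\Big],
\end{align}
where $\eta=1-\mu/W$. The term in $1/W_{*}$ is proportional to $R=0$ and has been added freely. We
choose $W_{*}$ as the value of $W$ where $\eta$ changes sign. Both $\eta$ and $W$ increase with
$k_{\parallel}$, so the integrand is nonnegative and $B_{4}<0$.

For real $|\omega|\le Uq$, convexity gives $B(\omega)\le B(0)<0$, and $C$ is real. The only imaginary
part comes from
\begin{align}
 L(\omega)=\frac2\pi\int_{0}^{\omega_{+}}\frac{E\,\im L(E)}{E^{2}-\omega^{2}}\,\dd E,
\end{align}
where $\omega_{+}=q\kF+q^{2}/2$. Here $\im L$ is positive on $(0,\omega_{+})$ and rises linearly from
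zero. There are three cases.

When $A(0)>0$ we have $D(0)<0$, and again there is a zero on the imaginary axis.

When $A(0)=0$, $A(\ii\Gamma)$ is positive and linear in small $\Gamma$, whereas $C^{2}=O(\Gamma^{2})$.
Thus $D(\ii\Gamma)<0$ for small $\Gamma$, with the same conclusion.

When $A(0)<0$ we have $D(0)>0$, and $\im D=-B\im L$ is positive on $(0,\omega_{+})$. On
$[\omega_{+},Uq]$ we have $L<0$, so $A>0$ and $D<0$. The phase of $D$ therefore increases by $\pi$
along the positive real segment. It gains another $\pi$ along the negative segment, because
$D(-\omega)=D(\omega)^{*}$, and $2\pi$ along the semicircle. The contour encloses two zeros.

At $T>0$ we apply the same argument to the limiting function
\begin{align}
 D_{0}(s)=(R-Is^{2})(1-\Delta^{2}I-L_{0})-\Delta^{2}I^{2}s^{2}.
\end{align}
Now $\im L_{0}>0$ for all $s>0$, and $D_{0}\sim-Is^{2}$ at infinity, so for $R\neq0$ each of the cases
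above again yields a zero with $\im s>0$. The convergence $D/q^{2}\to D_{0}$ is locally uniform in
that half plane, since $|d_{\pm}|\ge q\im s$ and momenta beyond $q^{-1/2}$ have exponentially small
weight. By Hurwitz's theorem the zero persists at small $q$.

We have thus shown that \emph{at $T=0$, for every $g>0$ and every $Q>0$, the spiral has an
exponentially growing mode at all sufficiently small $\vq\perp\vQ$. The same is true at every $T>0$
whenever $R\neq0$.} Our argument does not decide the curve $R=0$ at nonzero temperature.

\section{Nonlinear growth}

It remains to check that nonlinear terms cannot arrest these modes at an arbitrarily small amplitude.
We follow the high-order approximation method of Grenier~\cite{Grenier00}, starting from any mode
$(\vq,\omega,\phi)$ with $\Gamma>0$.

We write the occupied orbitals as $\ee^{\ii\vk\cdot\mathbf r-\ii E^{-}_{\vk}t}(|-\rangle+\xi_{\vk})$,
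with $\xi_{\vk}$ periodic in $\theta=\vq\cdot\mathbf r$. We use the norm
$\|\xi\|^{2}=\int_{\vk}f_{\vk}\|\xi_{\vk}\|_{H^{1}}^{2}$, where $H^{1}$ is the Sobolev space on the
circle, in which products are bounded. Equation~\eqref{eq:TDHF} takes the form
\begin{align}
 \partial_{t}\xi=\mathsf M\xi+\mathsf N(\xi),
\end{align}
with $\mathsf N$ a sum of bounded quadratic and cubic maps. The operator $\mathsf M$ generates the
unitary evolution under $h-E^{-}_{\vk}$, plus a bounded self-consistent term. Hence
$\|\ee^{\mathsf Mt}\|\le\ee^{\nu t}$ for some $\nu$ and all $t\ge0$. Acting on the pair
$(\xi,\xi^{*})$, $\mathsf M$ preserves each harmonic $\ee^{\ii j\theta}$, and within a harmonic the
self-consistent term has rank at most four. The resolvent $(\Lambda-\mathsf M)^{-1}$ on that harmonic
is therefore meromorphic for $\operatorname{Re}\Lambda>0$, with poles only at zeros of
$\det\mathsf K(j\vq,\ii\Lambda)$.

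Let $\xi^{(1)}$ be the growing mode, and construct higher orders $\xi^{(l)}$ iteratively. The source
at order $l$ is a finite sum of terms $t^{p}\ee^{\Lambda_{0}t}\Phi$, each in a single harmonic and
with $\operatorname{Re}\Lambda_{0}=l\Gamma$. Such a source is solved by the residue at $\Lambda_{0}$ of
$p!\,\ee^{\Lambda t}(\Lambda-\mathsf M)^{-1}\Phi/(\Lambda-\Lambda_{0})^{p+1}$. This has the same form,
whether or not $\Lambda_{0}$ is resonant. We stop at an order $l_{0}\ge2$ with $l_{0}\Gamma>\nu$. The
sum $\xi_{\text a}$ then satisfies the equation up to an error
$\mathcal E=O(\ee^{(l_{0}+1/2)\Gamma t})$ as $t\to-\infty$. The remainder $\varrho=\xi-\xi_{\text a}$
must obey
\begin{align}
 \varrho(t)=\int_{-\infty}^{t}\!\dd t'\,\ee^{\mathsf M(t-t')}
 [\mathsf N(\xi_{\text a}+\varrho)-\mathsf N(\xi_{\text a})+\mathcal E].
\end{align}
On the unit ball of the norm $\sup_{t\le t_{0}}\ee^{-l_{0}\Gamma t}\|\varrho\|$, the right side has
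size $O(\ee^{\Gamma t_{0}/2})$ and Lipschitz constant $O(\ee^{\Gamma t_{0}})$. It is a contraction for
sufficiently negative $t_{0}$.

Equation~\eqref{eq:TDHF} thus has an exact solution $\xi=\xi^{(1)}+o(\ee^{\Gamma t})$ that emerges from
the spiral. Starting on it at an early time, a perturbation of arbitrarily small size $\epsilon$
produces a modulation of $\rho$ whose size is independent of $\epsilon$, after a time
$\Gamma^{-1}\ln(1/\epsilon)+O(1)$. All the instabilities found above are therefore instabilities of
the nonlinear dynamics.

\section{Experimental signatures}

The most direct signature is the anisotropy in Eq.~\eqref{eq:peak}. Its relative size,
$0.83\,Q/\kF$, depends on the interaction only through the sign of $\chi$. Suppose that an isotropic
seed is amplified through $\mathcal N$ e-foldings. The ratio of the power at $\vq\perp\vQ$ to that at
$\vq\parallel\vQ$ is then $\exp[-1.67\operatorname{sgn}(\chi)\mathcal NQ/\kF]$ to leading order. For
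$Q=0.05\kF$ and $\mathcal N=5$ this is about $0.66$ for $\chi>0$ and $1.5$ for $\chi<0$. The estimate
requires $Q/\kF\ll|\chi|$. The pattern lies on the scale of the pitch, so it is accessible to the
phase-contrast imaging proposed in Ref.~\cite{Conduit10}.

To place the thresholds we put $g=4\pi a$, so that $\kF a=3\pi gn/4\EF$. The stiffness vanishes at
$\kF a=3\pi/5\approx1.88$. (Reference~\cite{Conduit10} quotes $2^{5/3}3/5\approx1.90$. Our derivation
does not reproduce that constant, and none of our conclusions depends on it.) The mean-field Stoner
point of an unpolarized gas of the same density lies at $2^{1/3}\pi/2\approx1.98$. The
short-wavelength branch survives up to $2\pi/3\approx2.09$, and so spans both points. It would have to
be sought by Bragg spectroscopy. Unlike the branch at large wave vectors discussed in
Ref.~\cite{Conduit10}, its growth rate is independent of the size of the seed.

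These predictions share the limitations of the RPA. Correlations will shift the thresholds, and
pairing is not included. More importantly, collisions damp transverse spin waves in a polarized
paramagnetic gas even at zero temperature~\cite{Mineev05}. At fixed $q$ that damping does not vanish
with $Q$. It could mask the Landau terms on the weakly interacting side, in particular the
short-wavelength branch, whose rate near $\chi=0$ is numerically small. We have not calculated this
competition.

\section{Conclusions}

We have analyzed the collisionless dynamics of a spin spiral in a repulsive Fermi gas, retaining the
coupling between the spin texture and the Fermi surface. At long wavelengths this coupling adds a term
to the Conduit-Altman dispersion that is odd in the stiffness. It reverses both the fate of the modes
with $q>Q$ and the preferred direction of growth. At short wavelengths it amplifies the magnons of
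negative energy, which exist for $gn<\frac89\EF$, and this keeps the growth rate above a fixed
multiple of $Q^{2}$ through the critical point. Both effects arise at linear order.

The instability is also not confined to long pitches. An exact inequality between the two static
restoring forces shows that they are never both positive. As a result the zero-temperature spiral is
unstable, linearly and nonlinearly, at every pitch and coupling, and the thermal spiral is unstable
everywhere except possibly on a single curve.

\begin{thebibliography}{99}
\bibitem{Jo09} G.-B. Jo \emph{et al.}, Science \textbf{325}, 1521 (2009).
\bibitem{Pekker11} D. Pekker \emph{et al.}, Phys. Rev. Lett. \textbf{106}, 050402 (2011).
\bibitem{Sanner12} C. Sanner \emph{et al.}, Phys. Rev. Lett. \textbf{108}, 240404 (2012).
\bibitem{Conduit10} G.J. Conduit and E. Altman, Phys. Rev. A \textbf{82}, 043603 (2010);
arXiv:1007.1743.
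\bibitem{Cherng08} R.W. Cherng, V. Gritsev, D.M. Stamper-Kurn, and E. Demler, Phys. Rev. Lett.
\textbf{100}, 180404 (2008).
\bibitem{Lamacraft08} A. Lamacraft, Phys. Rev. A \textbf{77}, 063622 (2008); arXiv:0710.1848.
\bibitem{Rodriguez22} J.F. Rodriguez-Nieva, A. Schuckert, D. Sels, M. Knap, and E. Demler, Phys. Rev.
B \textbf{105}, L060302 (2022); arXiv:2011.07058.
\bibitem{Castaing84} B. Castaing, Physica B \textbf{126}, 212 (1984).
\bibitem{Fuchs03} J.N. Fuchs, O. Pr\'evot\'e, and D.M. Gangardt, arXiv:cond-mat/0209506.
\bibitem{Enss15} T. Enss, Phys. Rev. A \textbf{91}, 023614 (2015).
\bibitem{Trotzky15} S. Trotzky \emph{et al.}, Phys. Rev. Lett. \textbf{114}, 015301 (2015).
\bibitem{Izuyama63} T. Izuyama, D.-J. Kim, and R. Kubo, J. Phys. Soc. Jpn. \textbf{18}, 1025 (1963).
\bibitem{Sandri11} M. Sandri, A. Minguzzi, and F. Toigo, Europhys. Lett. \textbf{96}, 66004 (2011).
\bibitem{Sodemann12} I. Sodemann, D.A. Pesin, and A.H. MacDonald, Phys. Rev. A \textbf{85}, 033628
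(2012); arXiv:1201.2972.
\bibitem{Bonetti22} P.M. Bonetti and W. Metzner, Phys. Rev. B \textbf{105}, 134426 (2022);
arXiv:2202.05660.
\bibitem{Zhang09} S. Zhang and S.S.-L. Zhang, Phys. Rev. Lett. \textbf{102}, 086601 (2009).
\bibitem{Krechetnikov07} R. Krechetnikov and J.E. Marsden, Rev. Mod. Phys. \textbf{79}, 519 (2007).
\bibitem{Penrose60} O. Penrose, Phys. Fluids \textbf{3}, 258 (1960).
\bibitem{Grenier00} E. Grenier, Commun. Pure Appl. Math. \textbf{53}, 1067 (2000).
\bibitem{Mineev05} V.P. Mineev, Phys. Rev. B \textbf{72}, 144418 (2005); arXiv:cond-mat/0507675.
\end{thebibliography}

\end{document}
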